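\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[T1]{fontenc}

\newcommand{\s}{\mathbb{S}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}

\begin{document}

\title[On stable minimal submanifolds of products with a sphere]{On stable minimal submanifolds of products with a sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An elementary proof is given of the Torralbo--Urbano classification of the stable compact minimal submanifolds of the product of a sphere with an arbitrary Riemannian manifold. The computation of the Jacobi operator is replaced by the fact that a diffeomorphism of the sphere has Jacobian of mean one. A single argument covers all dimensions and codimensions.
\end{abstract}

\maketitle

\section{Introduction}

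A compact minimal submanifold is stable when no deformation decreases its volume to second order. Simons \cite{Si} showed that a round sphere contains no such submanifold, by testing the second variation on conformal vector fields. Lawson and Simons \cite{LS} extended the method to currents and to the complex projective space, and Ohnita \cite{Oh} treated the remaining compact symmetric spaces of rank one.

For the product of a sphere $\s^m(r)$ of radius $r$ with an arbitrary Riemannian manifold, the problem was solved by Torralbo and Urbano \cite{TU}. Chen and Wang \cite{CW} then replaced the sphere by a pinched Euclidean hypersurface, while Ramirez-Luna \cite{Ra} and Chen and Ramirez-Luna \cite{CR} replaced it by projective spaces. These works all rest on applying the Jacobi operator to the normal parts of constant Euclidean vectors, a computation which involves the second fundamental form, the Codazzi equation and the ambient curvature. In \cite{TU} the resulting inequality is then studied in three separate cases, according to the dimensions.

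The aim of this note is to prove the main theorem of \cite{TU} with neither that computation nor that division into cases. As usual, manifolds are connected and have no boundary.

\begin{theorem}[Torralbo--Urbano]\label{th:main}
Let $\Sigma$ be a compact $n$-manifold, $M$ a Riemannian manifold and $\Phi=(\phi,\psi):\Sigma\to\s^m(r)\times M$ a minimal immersion. Suppose that $m\geq3$, or that $m=2$ and the codimension is one. Then $\Phi$ is stable exactly in the following cases:
\begin{enumerate}
\item $\Phi$ is an isometry onto a slice $\s^m(r)\times\{q\}$.
\item $\phi$ is constant and $\psi:\Sigma\to M$ is a Riemannian covering.
\item $\phi$ is constant and $\psi:\Sigma\to M$ is a stable minimal immersion.
\item Up to a diffeomorphism, $\Sigma=\s^m(r)\times\hat\Sigma$ and $\Phi=\Id\times\hat\psi$, for a stable minimal immersion $\hat\psi:\hat\Sigma\to M$.
\end{enumerate}
\end{theorem}

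The assumption $n\geq2$ made in \cite{TU} will not be needed. The condition on $m$ cannot be dropped: as observed there, the diagonal of $\s^2(r)\times\s^2(r)$ is stable, and so is the graph of the multiplication map $\s^1\times\s^1\to\s^1$.

The proof also yields an inequality for finite deformations of immersions which need not be minimal. It says that a conformal map of the sphere, applied in a random position, does not increase volume on average. We write $\vol(\Phi)$ for the volume of the metric induced by $\Phi$, and $dR$ for the Haar probability measure of $\SO(m+1)$.

\begin{theorem}\label{th:average}
Let $\Phi=(\phi,\psi):\Sigma\to\s^m(r)\times M$, $m\geq2$, be any immersion of a compact manifold, and let $f$ be a conformal diffeomorphism of $\s^m(r)$. Then
\[
\int_{\SO(m+1)}\vol(f\circ R\circ\phi,\psi)\,dR\leq\vol(\Phi).
\]
\end{theorem}

Both results come from one idea. We compare the volume element of the deformed immersion with an affine function of the Jacobian of $f$, whose mean is known without any calculation. The conformal deformations themselves are not new: their velocities give the test sections of \cite{Si,LS,TU}, and the integral inequality we reach is equivalent to the one in \cite{TU}. Volumes of conformal images were studied by Li and Yau \cite{LY}, and Wente \cite{We} used an explicit family in place of the second variation formula for hypersurfaces of constant mean curvature. The exchange of the two Gram matrices of $d\phi$ made below also appears in \cite{CR}, and the final splitting is the classical argument for flat connections \cite{E}.

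\section{Preliminaries}

A \emph{variation} of an immersion $\Phi$ of a compact manifold is a smooth family of immersions $\Phi_t$ with $\Phi_0=\Phi$. The immersion is \emph{minimal and stable} if
\begin{equation}\label{eq:stable}
\frac{d}{dt}\Big|_{t=0}\vol(\Phi_t)=0,\qquad \frac{d^2}{dt^2}\Big|_{t=0}\vol(\Phi_t)\geq0
\end{equation}
for every variation. It is equivalent to require \eqref{eq:stable} only for the variations $\Phi_t=\exp(t\eta)$ with $\eta$ a normal section (see \cite{Si}). An immersion of codimension zero is trivially minimal and stable, and so is a point, which has volume one.

Let $N$ be either a point of $\s^m(r)$ or the whole sphere, let $\iota:N\to\s^m(r)$ be the inclusion, and let $\hat\psi:\hat\Sigma\to M$ be an immersion of a compact manifold. Every variation of $\hat\psi$ satisfies $\vol(\iota\times\hat\psi_t)=\vol(N)\vol(\hat\psi_t)$. So if $\iota\times\hat\psi$ is minimal and stable, then $\hat\psi$ is too.

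Conversely, let $\hat\psi$ be minimal and stable, and let $\Phi_t=(\phi_t,\psi_t)=\exp(t\eta)$ with $\eta$ normal to $\iota\times\hat\psi$. We claim that
\begin{equation}\label{eq:slices}
\vol(\Phi_t)\geq\int_N\vol\bigl(\psi_t(y,\cdot)\bigr)\,dN(y),
\end{equation}
with equality at $t=0$. If $N$ is a point, this holds because the projection to $M$ does not increase lengths. If $N=\s^m(r)$, then $\eta$ is tangent to $M$, so $\phi_t(y,z)=y$. This map does not increase lengths for the metric induced by $\Phi_t$, and its fibres have volumes $\vol(\psi_t(y,\cdot))$, so the coarea formula gives \eqref{eq:slices}.

Each $\psi_t(y,\cdot)$ is a variation of $\hat\psi$. Hence the right side of \eqref{eq:slices} has zero first derivative and non-negative second derivative at $t=0$. The left side touches it from above, and so has the same two properties. Therefore:

\smallskip
\emph{The immersion $\iota\times\hat\psi:N\times\hat\Sigma\to\s^m(r)\times M$ is minimal and stable precisely when $\hat\psi$ is.}

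\section{Proofs of the results}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The immersions in the statement are the products $\iota\times\hat\psi$ of Section~2 with $\hat\psi$ minimal and stable. Indeed, if $N$ is a point we have (3), which becomes (2) when $n=\dim M$. If $N=\s^m(r)$ we have (4), which becomes (1) when $n=m$. By Section~2, it only remains to show that a stable $\Phi$ has the form $\iota\times\hat\psi$.

\medskip
\noindent\textbf{First step}: the average volume.

Let $g_0$ be the round metric and $g=\phi^*g_0+\psi^*g_M$ the induced metric. For $x\in\Sigma$, let $d\phi^{\top}$ be the adjoint of $d\phi$ at $x$. Denote by $\lambda_1,\dots,\lambda_m$ the eigenvalues of $d\phi\,d\phi^{\top}$ on $T_{\phi(x)}\s^m(r)$, and by $\theta=\frac1m\sum_i\lambda_i$ their mean. These numbers lie in $[0,1]$, because $\phi$ does not increase lengths. For $s>-1$ put
\[
J_x(s)=\prod_{i=1}^m(1+\lambda_is)^{1/2},\qquad K_x(s)=1-\theta+\theta(1+s)^{m/2}.
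\]
Since $\det(\Id+s\,d\phi^{\top}d\phi)=\det(\Id+s\,d\phi\,d\phi^{\top})$, the volume element of $g+s\,\phi^*g_0$ at $x$ is $J_x(s)\,d\Sigma$. Both $J$ and $K$ are smooth in $(x,s)$.

Let $f$ be a conformal diffeomorphism of the sphere, and write $f^*g_0=(1+u)g_0$. By the change of variables formula, its Jacobian $(1+u)^{m/2}$ has mean one. So, if $dy$ is the uniform probability measure of the sphere,
\[
\int_{\s^m(r)}K_x(u(y))\,dy=1\qquad\text{for all }x\in\Sigma.
\]
For $R\in\SO(m+1)$, the immersion $\Phi_{f,R}=(R^{-1}\circ f\circ R\circ\phi,\psi)$ induces the metric $g+u(R\phi)\,\phi^*g_0$. Its volume is therefore $\int_\Sigma J_x(u(R\phi(x)))\,d\Sigma$. For fixed $x$, the point $R\phi(x)$ is uniformly distributed on the sphere, and Fubini's theorem gives
\begin{equation}\label{eq:average}
\vol(\Phi)-\int_{\SO(m+1)}\vol(\Phi_{f,R})\,dR
=\int_\Sigma\int_{\s^m(r)}(K_x-J_x)(u(y))\,dy\,d\Sigma.
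\end{equation}

\medskip
\noindent\textbf{Second step}: the use of stability.

At $s=0$, both $J_x$ and $K_x$ have value $1$ and derivative $m\theta/2$. Moreover,
\begin{align*}
4K_x''(0)&=m(m-2)\theta,\\
4J_x''(0)&=m^2\theta^2-2\sum_i\lambda_i^2=m(m-2)\theta^2-2\sum_i(\lambda_i-\theta)^2.
\end{align*}
Hence
\begin{equation}\label{eq:D}
D(x):=4(K_x-J_x)''(0)=m(m-2)\,\theta(1-\theta)+2\sum_{i=1}^m(\lambda_i-\theta)^2\geq0.
\end{equation}

Take $f=f_t$, the dilation $z\mapsto e^tz$ in stereographic coordinates. Write $f_t^*g_0=(1+u_t)g_0$ and $\dot u=\partial_tu_t|_{t=0}$. Then $u_0=0$, and $\dot u\not\equiv0$ because $1+u_t=e^{2t}$ at the fixed point $z=0$. Differentiating \eqref{eq:average} twice and using $(K_x-J_x)'(0)=0$, we get
\[
-\int_{\SO(m+1)}\frac{d^2}{dt^2}\Big|_{t=0}\vol(\Phi_{f_t,R})\,dR
=\frac14\int_{\s^m(r)}\dot u^2\,dy\int_\Sigma D\,d\Sigma.
\]
Each $\Phi_{f_t,R}$ is a variation of $\Phi$, so stability makes the left side non-positive. Thus $D\equiv0$, and by \eqref{eq:D}
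\[
d\phi\,d\phi^{\top}=\theta\,\Id,\qquad (m-2)\,\theta(1-\theta)=0.
\]

If $m\geq3$, the continuous function $\theta$ is identically $0$ or identically $1$. If $m=2$ and the codimension is one, the hyperplane $d\Phi(T_x\Sigma)$ contains a non-zero vector of the plane $T_{\phi(x)}\s^2(r)\times\{0\}$. Then $d\phi$ has operator norm $1$ at every point, that is, $\theta\equiv1$.

When $\theta\equiv0$, the map $\phi$ is constant and $\Phi$ has the required form.

\medskip
\noindent\textbf{Third step}: the splitting when $\theta\equiv1$.

Now $d\phi\,d\phi^{\top}=\Id$, so $\phi$ is a submersion. For $v\in T_{\phi(x)}\s^m(r)$, the vector $w=d\phi^{\top}v$ satisfies $d\phi(w)=v$ and $|w|=|v|$, which forces $d\psi(w)=0$. Thus $d\phi$, which is isometric on $\ker d\psi$, maps $\ker d\psi$ onto $T_{\phi(x)}\s^m(r)$.

In particular $\psi$ has constant rank $n-m$. The components of its level sets, which we call leaves, are therefore compact $m$-dimensional submanifolds. On each leaf $\phi$ is a local isometry, hence a covering of the simply connected $\s^m(r)$, hence a diffeomorphism.

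Fix $p\in\s^m(r)$. The compact submanifold $\hat\Sigma=\phi^{-1}(p)$ is immersed in $M$ by $\hat\psi=\psi|_{\hat\Sigma}$, and it meets the leaf through $x$ in exactly one point $\pi(x)$. So $(\phi,\pi):\Sigma\to\s^m(r)\times\hat\Sigma$ is a bijection, and
\[
\Phi=(\Id\times\hat\psi)\circ(\phi,\pi).
\]
Given any path from $\phi(x)$ to $p$, its lift tangent to $\ker d\psi$ starting at $x$ ends at $\pi(x)$. Locally the path can be chosen to depend smoothly on $x$, so $\pi$ is smooth, by smooth dependence for ordinary differential equations. Since $\Phi$ is an immersion, so is $(\phi,\pi)$. A bijective immersion between $n$-manifolds is a diffeomorphism, and the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:average}]
The identity \eqref{eq:average} holds for every immersion, and $\vol(\Phi_{f,R})=\vol(f\circ R\circ\phi,\psi)$. The inequality between the geometric and arithmetic means, followed by the convexity of $a\mapsto a^{m/2}$, gives
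\[
J_x(s)\leq(1+\theta s)^{m/2}\leq1-\theta+\theta(1+s)^{m/2}=K_x(s).
\]
So the right side of \eqref{eq:average} is non-negative.
\end{proof}

\end{document}
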